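\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\Lab}{\mathcal L}
\newcommand{\qn}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\title[A $q$-analogue of the CRY volume formula]{A $q$-analogue of the\protect\\ Chan--Robbins--Yuen volume formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
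\begin{abstract}
The normalized volume of the Chan--Robbins--Yuen polytope counts a set of
integer flows and equals a product of Catalan numbers. We define an explicit
statistic on these flows whose generating function is the corresponding
product of MacMahon's $q$-Catalan numbers. We also prove a $q$-analogue of
Postnikov's reduction formula. The proofs begin by labelling the vertices with
a permutation. Two bijections then give a product formula for weighted labelled
flows, for all parameters $a,b,c$ of the Morris identity, and a $q$-analogue of
the full recurrence of Morales and Shi. We remove the labels explicitly when
$c=1$ or $c$ is even, and prove that the resulting product has nonnegative
coefficients for every $c$.
\end{abstract}
\maketitle

\section{Introduction}

Chan, Robbins, and Yuen~\cite{cry} conjectured that a certain face
$\mathrm{CRY}_{m+1}$ of the Birkhoff polytope has normalized volume
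$C_1C_2\cdots C_{m-1}$, where $C_j$ is the $j$th Catalan number.
Zeilberger~\cite{zeilberger} deduced this from the case $a=b=c=1$ of the Morris
constant-term identity. Morales and Shi~\cite{morales-shi} reduced the search
for a combinatorial proof of that identity to a single recurrence for integer
flows. Shyntas~\cite{shyntas} recently proved their recurrence for $a=b=c=1$ by
a double count, and so obtained a combinatorial proof of the volume formula.
Here we refine the volume formula to an identity of polynomials, and treat all
values of $a,b,c$.

Fix positive integers $n,a,b,c$ and put $[n]=\{1,\ldots,n\}$. Join each pair
$i<j$ in $[n]$ by $c$ parallel edges $i\to j$, and give each vertex $b$ exits,
that is, edges to a sink. Let $\F_n(a,b,c)$ be the set of assignments of
nonnegative integers $f_{ij}^1,\ldots,f_{ij}^c$ to the edges and
$e_i^1,\ldots,e_i^b$ to the exits such that
\begin{equation}\label{eq:flow}
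 e_i+\sum_{j>i}f_{ij}-\sum_{h<i}f_{hi}=\mu_i,
 \qquad \mu_i=a-1+c(i-1)\qquad(i\in[n]).
\end{equation}
Here $f_{ij}=\sum_rf_{ij}^r$ and $e_i=\sum_re_i^r$. We call $\mu_i$ the supply
at $i$. By the theorem of Postnikov--Stanley and
Baldoni--Vergne~\cite{baldoni-vergne}, $|\F_n(a,b,c)|$ is the normalized volume
of a flow polytope. The Morris identity evaluates this number
\cite[Theorem~1.2]{ckm}, and $|\F_m(1,1,1)|=\vol(\mathrm{CRY}_{m+1})$.

Write $[r]_q=1+q+\cdots+q^{r-1}$ and $[r]_q!=[1]_q\cdots[r]_q$. In
Section~\ref{sec:statistic} we group the vertices into consecutive pairs, and
use the parities of a flow $F$ to give the two vertices of each pair opposite
signs. The statistic $\st(F)$ is a linear form in $F$ whose coefficients are
read from these signs, plus a bounded correction for each pair.

\begin{theorem}\label{thm:catalan}
For every $m\geq1$, the statistic~\eqref{eq:st} satisfies
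\begin{equation}\label{eq:catalan}
 \sum_{F\in\F_m(1,1,1)}q^{\binom m3+\st(F)}=\prod_{j=1}^{m-1}C_j(q),
 \qquad C_j(q)=\frac{[2j]_q!}{[j]_q!\,[j+1]_q!}.
\end{equation}
\end{theorem}

The polynomials $C_j(q)$ are MacMahon's $q$-Catalan numbers, and $q=1$ gives
the volume formula. Already for $m=4$, no affine function of the flow has the
distribution~\eqref{eq:catalan}. In particular, the theorem is not an
evaluation of Lusztig's $q$-analogue of the Kostant partition function, for
which see~\cite[Section~3.4]{lewis-morales}.

Shyntas also proved a formula posed by Postnikov, which expresses the Catalan
product as the number of leaves of a reduction tree
\cite[Theorem~1.2]{shyntas}. To deform it, take commuting variables
$x_{ij}^{(u)}$ with $i<j$ and $u\in\mathbb Z$, and use the rule
\begin{equation}\label{eq:rule}
 x_{ij}^{(u)}x_{jk}^{(v)}\longmapsto
 x_{ij}^{(u)}x_{ik}^{(u+v)}+q^{v}\,x_{ik}^{(u+v)}x_{jk}^{(v)}
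 \qquad(i<j<k).
\end{equation}
Reduce a polynomial $R$ until the rule applies to none of its terms, and let
$N_q(R)$ be the sum of the resulting coefficients. By
Lemma~\ref{lem:reduction}, this sum is independent of the choices made.
Setting $q=1$ and erasing the superscripts gives Postnikov's rule.

\begin{theorem}\label{thm:reduction}
For every $m\geq1$,
\[
 N_q\!\left(\prod_{1\leq i<j\leq m}
   \frac{x_{ij}^{(-1)}+q\,x_{ij}^{(1)}}{1+q}\right)
 =q^{-\binom m3}\prod_{j=1}^{m-1}C_j(q).
\]
\end{theorem}

For general parameters it is convenient to use balanced $q$-integers,
\[
 \qn r=\frac{q^{r/2}-q^{-r/2}}{q^{1/2}-q^{-1/2}},\qquad
 \qn r!!=\qn r\qn{r-2}\qn{r-4}\cdots,
\]
where the product runs over positive arguments and $\qn0!!=1$. Put
\begin{equation}\label{eq:product}
 M_n(a,b,c;q)=\prod_{j=0}^{n-1}
 \frac{\qn{2a+2b-4+(n-1+j)c}!!\;\qn c!!}
      {\qn{2a-2+jc}!!\;\qn{2b-2+jc}!!\;\qn{(j+1)c}!!}.
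\end{equation}
For a flow $F$ and a permutation $w\in\mathfrak S_n$ with $\inv(w)$ inversions,
define
\begin{equation}\label{eq:wt}
\begin{split}
 \ex(F)&=\sum_{i=1}^n\sum_{r=1}^b(b+1-2r)\,e_i^r,\\
 \wt(w,F)&=c\inv(w)+\ex(F)
 +\sum_{i<j}\sum_{r=1}^c\bigl(c+1-2r+\sgn(w_i-w_j)\bigr)f_{ij}^r.
\end{split}
\end{equation}

\begin{theorem}\label{thm:morris}
Let $n,a,b,c$ be positive integers.
\begin{enumerate}
\item[(i)] We have
\[
 \sum_{w\in\mathfrak S_n}\;\sum_{F\in\F_n(a,b,c)}q^{\wt(w,F)}
 =[n]_{q^c}!\;M_n(a,b,c;q).
\]
\item[(ii)] Define $\st$ by~\eqref{eq:st} if $c=1$, and
by~\eqref{eq:even} if $c$ is even. In both cases,
\[
 \sum_{F\in\F_n(a,b,c)}q^{\st(F)}=M_n(a,b,c;q).
\]
\item[(iii)] For every $c$, the product $M_n(a,b,c;q)$ is a Laurent polynomial
$\sum_i m_iq^i$ with nonnegative integer coefficients. For $c\geq3$ it is the
character of a representation of $\mathrm{SL}_2(\mathbb C)$, so that
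$m_i\geq m_{i+2}$ for $i\geq0$.
\end{enumerate}
\end{theorem}

For odd $c\geq3$, part~(iii) shows that some statistic on $\F_n(a,b,c)$ has
generating function $M_n(a,b,c;q)$. We have not found an explicit one; in that
case our explicit result is part~(i).

The shape of~\eqref{eq:product} is familiar from the $q$-Selberg integral and
the $q$-Morris identity of Habsieger~\cite{habsieger} and Kadell~\cite{kadell};
see also~\cite{xin-zhou}. That identity evaluates the constant term of a
Laurent polynomial with coefficients of both signs, depending on a nonnegative
integer $k$. The generating function for our flows corresponds formally to
$k=-c/2$ in base $q^2$. Our proof of~(i) is a bijective counterpart of Kadell's
$q$-version of Aomoto's argument~\cite{aomoto}. The contribution of this paper
is to realize these products as positive sums over flows.

We begin by translating the rule~\eqref{eq:rule} into weights on flows. In
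Section~\ref{sec:labels} we label the vertices and obtain a recurrence from two
bijections. Section~\ref{sec:product} solves the recurrence, extends the
refinement of Morales and Shi, and removes the labels. For odd $c$ this last
step introduces signs. We eliminate them for $c=1$ in
Section~\ref{sec:statistic}, and prove positivity for $c\geq3$ in
Section~\ref{sec:positivity}.

\section{Reductions and weighted flows}

A monomial in the variables $x_{ij}^{(u)}$ determines a directed multigraph $G$
on $[m]$: each factor $x_{ij}^{(u)}$ gives an edge $i\to j$ of cost $u$. Give
every vertex one exit, of cost zero. Let $\F(G)$ be the set of nonnegative
integer flows in which the supply at each vertex is its indegree in $G$. The
cost of a flow is the sum, over all edges, of the cost of the edge times its
value.

The next proof follows costs through the bijection of Morales and
Shi~\cite[Lemma~16]{morales-shi}, in the form used
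in~\cite[Lemma~2.1]{shyntas}.

\begin{lemma}\label{lem:reduction}
After any complete reduction of the monomial of $G$, the sum of the
coefficients is $\sum_{F\in\F(G)}q^{\operatorname{cost}(F)}$.
\end{lemma}
\begin{proof}
Suppose that the edges $i\to j$ and $j\to k$ in~\eqref{eq:rule} carry $f$ and
$g$, so that they contribute $uf+vg$ to the cost. If $f\geq g$, put
$(f-g,\,g)$ on the edges $(i\to j,\,i\to k)$ of the first term. Their cost is
again $uf+vg$. If $f<g$, put $(f,\,g-f-1)$ on the edges $(i\to k,\,j\to k)$ of
the second term. Their cost is $uf+vg-v$, which accounts for the factor $q^v$.

The supplies are unchanged in the first case. In the second, one unit of
supply moves from $j$ to $k$, as does one unit of indegree. Each new pair of
nonnegative values arises exactly once, so a reduction preserves the cost
generating function.

Reductions increase the total length of the edges, so the process ends. In a
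terminal graph every edge starts at a vertex of indegree zero. Its only flow
uses exits alone, and has cost zero.
\end{proof}

\section{Flows with labelled vertices}\label{sec:labels}

Fix $n,a,b,c$, and regard $w_i$ as the label of vertex $i$. For
$S\subseteq[n]$, let $\Lab(S)$ be the set of pairs $(w,F)$ in which
$w\in\mathfrak S_n$ and $F$ is a nonnegative integer solution
of~\eqref{eq:flow}, with the supply lowered by one at each vertex whose label
lies in $S$. We keep the weight~\eqref{eq:wt} and write
\[
 X(S)=\sum_{(w,F)\in\Lab(S)}q^{\wt(w,F)},\qquad X_k=X(\{1,\ldots,k\}).
\]
Thus $X_0$ is the sum in Theorem~\ref{thm:morris}(i). The first bijection moves
a missing unit of supply from one label to the preceding label.

\begin{lemma}\label{lem:transport}
Suppose that $1\leq u<n$, $u\notin S$ and $u+1\in S$. Let $S'$ be obtained from
$S$ by replacing $u+1$ with $u$. There is a bijection $\Lab(S)\to\Lab(S')$ that
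raises the weight by $c$. It changes no exit value, and no label other than
$u$ and $u+1$.
\end{lemma}
\begin{proof}
Let $i<j$ be the two vertices with labels in $\{u,u+1\}$, and write
$g_r=f_{ij}^r$. Change their labels and these $c$ values as follows.
\[
\begin{array}{l@{\qquad}c@{\qquad}c}
\toprule
\text{Condition}&\text{New }(w_i,w_j)&\text{New values}\\
\midrule
(w_i,w_j)=(u+1,u)&(u+1,u)&(g_1+1,g_2,\ldots,g_c)\\
(w_i,w_j)=(u,u+1),\ g_c>0&(u,u+1)&(g_1,\ldots,g_{c-1},g_c-1)\\
(w_i,w_j)=(u,u+1),\ g_c=0&(u+1,u)&(0,g_1,\ldots,g_{c-1})\\
\bottomrule
\end{array}
\]
In the first row, one unit of supply moves from $j$ to $i$ and $f_{ij}$ rises
by one. In the second row the opposite happens. In the third row all supplies
and $f_{ij}$ stay the same. Hence the image lies in $\Lab(S')$. The three rows
are invertible, and their images consist of the elements with $w_i>w_j$ and
$f_{ij}^1>0$, those with $w_i<w_j$, and those with $w_i>w_j$ and $f_{ij}^1=0$.
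These sets partition $\Lab(S')$.

The coefficients of $f_{ij}^1,\ldots,f_{ij}^c$ in the weight are
\begin{equation}\label{eq:costs}
 (c,c-2,\ldots,2-c)\quad\text{if }w_i>w_j,\qquad
 (c-2,c-4,\ldots,-c)\quad\text{if }w_i<w_j.
\end{equation}
The first two rows therefore add $c$ to the weight. In the third row, each of
$g_1,\ldots,g_{c-1}$ keeps its coefficient. Exchanging consecutive labels
affects no other comparison, so the only change is one new inversion, which
adds $c$.
\end{proof}

The second bijection turns the largest label into the smallest. Write
$S+1=\{s+1:s\in S\}$.

\begin{lemma}\label{lem:rotation}
Let $S\subseteq[n-1]$. The elements of $\Lab(S)$ in which the vertex labelled
$n$ has value zero on exit $b$ are in bijection with the elements of
$\Lab(S+1)$ in which the vertex labelled $1$ has value zero on exit $1$. The
bijection lowers the weight by $2(a-1)+c(n-1)$.
\end{lemma}
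\begin{proof}
Let $v$ be the vertex labelled $n$. Give it the label $1$ and raise every other
label by one. Replace its exit values $(e_v^1,\ldots,e_v^{b-1},0)$ by
$(0,e_v^1,\ldots,e_v^{b-1})$. No supply changes, and the operation is
reversible.

The number of inversions involving $v$ changes from $n-v$ to $v-1$. The weight
of each unit leaving $v$, by an edge or an exit, falls by two. The weight of
each unit entering $v$ rises by two. Since $n\notin S$, the supply at $v$ is
$\mu_v$, and the total change is
\[
 c(2v-n-1)-2\mu_v=-2(a-1)-c(n-1).\qedhere
\]
\end{proof}

For $1\leq k\leq n$, put
\[
 A_k=2a-2+c(n-k),\quad B_k=2b-2+c(n-k),\quad D_k=2a+2b-4+c(2n-1-k).
\]

\begin{lemma}\label{lem:recurrence}
For $1\leq k\leq n$,
\begin{equation}\label{eq:recurrence}
 \qn{D_k}\,X_k=q^{c(n+1-2k)/2}\,\qn{A_k}\,X_{k-1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $u\notin S$, and consider the elements of $\Lab(S)$ in which exit $r$ of
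the vertex labelled $u$ has positive value. Removing one unit from that exit
shows that their generating function is
\begin{equation}\label{eq:remove}
 q^{b+1-2r}X(S\cup\{u\}).
\end{equation}
Now take $S=\{1,\ldots,k-1\}$. Repeated use of Lemma~\ref{lem:transport} gives
\[
 X(S\cup\{n\})=q^{-c(n-k)}X_k,\qquad X(S+1)=q^{-c(k-1)}X_{k-1}.
\]
Count each of the two sets in Lemma~\ref{lem:rotation} by subtracting its
complement, using~\eqref{eq:remove}. We get
\[
 q^{-2(a-1)-c(n-1)}\bigl(X_{k-1}-q^{1-b-c(n-k)}X_k\bigr)
 =q^{-c(k-1)}X_{k-1}-q^{b-1}X_k.
\]
Equivalently,
$q^{b-1}(1-q^{-D_k})X_k=q^{-c(k-1)}(1-q^{-A_k})X_{k-1}$.
This is~\eqref{eq:recurrence}, because $D_k-A_k=2(b-1)+c(n-1)$.
\end{proof}

\section{The product formula}\label{sec:product}

As in~\cite{morales-shi,shyntas}, we combine the recurrence with deletion of
the first vertex.

\begin{proof}[Proof of Theorem~\ref{thm:morris}(i)]
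We use induction on $n$, and for fixed $n$ on $a$. For $n=0$ both sides are
taken to be $1$.

Suppose that $a\geq2$. Then $X_n$ is the sum $X_0$ with $a$ replaced by $a-1$.
Multiply~\eqref{eq:recurrence} over $k$. The powers of $q$ cancel, and we
obtain
\[
 \frac{X_n}{X_0}
 =\prod_{j=0}^{n-1}\frac{\qn{2a-2+jc}}{\qn{2a+2b-4+(n-1+j)c}}
 =\frac{M_n(a-1,b,c;q)}{M_n(a,b,c;q)}.
\]

Suppose that $a=1$. No flow leaves vertex $1$, and its label accounts for
$w_1-1$ inversions. Delete this vertex and standardize the other labels. This
shows that $X_0$ is $[n]_{q^c}$ times the sum with parameters
$(n-1,\,1+c,\,b,\,c)$. It remains to check that
\[
 M_n(1,b,c;q)=M_{n-1}(1+c,b,c;q).
\]
In~\eqref{eq:product}, the numerator on the left has the extra factor
$\qn{2b-2+(n-1)c}!!\,\qn c!!$. The three products in its denominator have the
extra factors $\qn c!!/\qn{nc}!!$, $\qn{2b-2+(n-1)c}!!$ and $\qn{nc}!!$. These
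cancel.
\end{proof}

The same bijections control which exits are used. For $k+l\leq n$, let
$X_{k,l}$ be the part of $X_k$ in which each of the vertices with the $l$
largest labels has value zero on exit $b$. The following is the analogue for
flows of Kadell's extension of the $q$-Morris identity~\cite{kadell}.

\begin{proposition}\label{prop:refinement}
For $b\geq2$ and $k+l\leq n$,
\[
 X_{k,l}=q^{\,ck(n-k-l)/2+lA_1/2}\;
 \frac{\qn{A_1}\cdots\qn{A_k}\;\qn{B_1}\cdots\qn{B_l}}
      {\qn{D_1}\cdots\qn{D_{k+l}}}\;X_0.
\]
\end{proposition}
\begin{proof}
The case $l=0$ follows from~\eqref{eq:recurrence}. Suppose the formula holds
for $l$, and let $k+l<n$. Split $X_{k,l}$ according to whether exit $b$ of the
vertex labelled $n-l$ has value zero. If it does not, remove one unit from it
and apply Lemma~\ref{lem:transport} $n-l-k-1$ times. These steps do not affect
the $l$ largest labels or their exits. Hence
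\[
 X_{k,l+1}=X_{k,l}-q^{1-b-c(n-l-k-1)}X_{k+1,l}.
\]
Put $A=A_{k+1}$ and $B=B_{l+1}$, so that $A+B=D_{k+l+1}$. The induction
hypothesis gives
\[
 X_{k,l+1}=\left(1-q^{-B/2}\frac{\qn A}{\qn{A+B}}\right)X_{k,l}
 =q^{A/2}\frac{\qn B}{\qn{A+B}}\,X_{k,l}.
\]
Since $A=A_1-ck$, this is the formula for $l+1$.
\end{proof}

Let $\Psi_k$ be the number of flows in $\F_n(a,b,c)$ with $e_i^b>0$ for exactly
$k$ vertices $i$. In the notation of~\cite{morales-shi}, this is
$\Psi_n(k,a,b-1,c)$. At $q=1$ we have $X_{k,n-k}=k!\,(n-k)!\,\Psi_k$, so the
proposition gives
\[
 k\Bigl(b-1+(k-1)\frac c2\Bigr)\Psi_k
 =(n-k+1)\Bigl(a-1+(n-k)\frac c2\Bigr)\Psi_{k-1}.
\]
This is the recurrence of Morales and Shi for all parameters. The case
$(a,b,c)=(1,2,1)$ is~\cite[Lemma~3.1]{shyntas}.

We next remove the labels. Put
\[
 W(x)=\prod_{r=1}^b\frac1{1-q^{b+1-2r}x},\qquad
 K(z)=(1-z)\prod_{r=0}^c\frac1{1-q^{c-2r}z}.
\]
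Products of these functions are expanded as power series in
$x_1/x_2,\ldots,x_{n-1}/x_n,x_n$, and $[x^\mu]$ extracts the coefficient of
$x_1^{\mu_1}\cdots x_n^{\mu_n}$.

\begin{lemma}\label{lem:coefficient}
We have
\begin{equation}\label{eq:coefficient}
 M_n(a,b,c;q)=[x^\mu]\prod_{i=1}^nW(x_i)\prod_{i<j}K(x_i/x_j).
\end{equation}
In particular, $M_n(a,b,c;q)\in\mathbb Z[q,q^{-1}]$.
\end{lemma}
\begin{proof}
Put $t=q^c$ and fix $w$. The sum of $q^{\wt(w,F)}$ over $F$ is the coefficient
of $x^\mu$ in $\prod_iW(x_i)$ times one factor for each pair $i<j$.
By~\eqref{eq:costs}, with $z=x_i/x_j$, this factor is
\[
 K(z)\,\frac{t(1-z/t)}{1-z}\quad\text{if }w_i>w_j,\qquad
 K(z)\,\frac{1-tz}{1-z}\quad\text{if }w_i<w_j.
\]
In both cases it is $K(z)(x_v-tx_u)/(x_v-x_u)$, where $\{u,v\}=\{i,j\}$ and
$w_u<w_v$. Sum over $w$ using the identity
\[
 \sum_{w\in\mathfrak S_n}\;\prod_{w_u<w_v}\frac{x_v-tx_u}{x_v-x_u}=[n]_t!
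\]
from~\cite[Chapter~III, (1.4)]{macdonald}, and compare with
Theorem~\ref{thm:morris}(i).
\end{proof}

If $c$ is even, the factor $1-z$ in $K(z)$ cancels against the factor with
$r=c/2$. Let $\gamma_1,\ldots,\gamma_c$ be the numbers
$\pm2,\pm4,\ldots,\pm c$ in decreasing order, and define
\begin{equation}\label{eq:even}
 \st(F)=\ex(F)+\sum_{i<j}\sum_{r=1}^c\gamma_rf_{ij}^r.
\end{equation}
The right-hand side of~\eqref{eq:coefficient} is then $\sum_Fq^{\st(F)}$. This
proves Theorem~\ref{thm:morris}(ii) for even $c$.

If $c=1$, we have instead
\begin{equation}\label{eq:kernel}
 K(z)=\frac1{1+q}\left(\frac1{1-z/q}+\frac q{1-qz}\right)
 =\sum_{f\geq0}\frac{q^{f+1/2}+q^{-f-1/2}}{\qn2}\,z^f.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Take $n=m$ and $a=b=c=1$. Every monomial in the product to be reduced has the
complete graph as its underlying graph, with cost $-1$ or $1$ on each edge. By
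Lemma~\ref{lem:reduction} and~\eqref{eq:kernel}, the left-hand side of the
theorem is the coefficient in~\eqref{eq:coefficient}. Directly
from~\eqref{eq:product}, we have $M_1(1,1,1;q)=1$ and
\[
 \frac{M_{j+1}(1,1,1;q)}{M_j(1,1,1;q)}
 =\frac{\qn{2j}!!\;\qn{2j-1}!!}{\qn{j-1}!!\;(\qn j!!)^2\;\qn{j+1}!!}
 =q^{-\binom j2}C_j(q).
\]
Therefore
\begin{equation}\label{eq:special}
 M_m(1,1,1;q)=q^{-\binom m3}\prod_{j=1}^{m-1}C_j(q),
\end{equation}
which completes the proof.
\end{proof}

\section{A statistic on flows}\label{sec:statistic}

In this section $c=1$, while $n,a,b$ are arbitrary. The coefficient of $z^f$
in~\eqref{eq:kernel} is $q^f-q^{f-1}+\cdots+q^{-f}$, so
\eqref{eq:coefficient} does not yet assign a single power of $q$ to each flow.
We remove the negative terms by treating vertices two at a time. This is
analogous to integration over alternate variables in random matrix
theory~\cite{mehta-dyson}.

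Regard the exits as edges to separate sinks $\infty_1,\ldots,\infty_b$, placed
in this order after vertex $n$, and write $f_{i\infty_r}=e_i^r$. Divide the
vertices and sinks into blocks: the pairs
$\{n-1,n\},\{n-3,n-2\},\ldots$, the singleton $\{1\}$ if $n$ is odd, and one
singleton for each sink. A bundle is the set of all edges from a block of
vertices to a given later block. Bundles leaving a block, and bundles entering
it, are ordered by their other ends. Given a flow, call an edge or a bundle
odd if its total value is odd.

A pair $P=\{i,i+1\}$ has total supply $2\mu_i+1$. Hence some bundle at $P$ is
odd, and some bundle leaving $P$ has positive value.

\smallskip\noindent\emph{Signs.}
If an odd bundle leaves $P$, call $P$ outward, and let its anchor be the first
such bundle. Otherwise call $P$ inward, and let its anchor be the first odd
bundle entering $P$. The anchor contains an odd number of odd edges, so one
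vertex of $P$ meets more of them than the other. Give that vertex the sign
$\varepsilon=1$, and give its partner the sign $\varepsilon=-1$. Singletons,
including sinks, have sign $\varepsilon=0$.

\smallskip\noindent\emph{Corrections.}
If $P$ is outward, put $\kappa_P=-\frac12$. If $P$ is inward, take the first
block that receives positive flow from $P$. Among its members that receive
positive flow from $P$, let $v$ be the one of largest sign. Put $\delta_P=1$ if
all the flow from $P$ to $v$ comes from the positive vertex of $P$, put
$\delta_P=-1$ if it all comes from the negative vertex, and put $\delta_P=0$
otherwise. Then set $\kappa_P=-\frac32+\delta_P$.

\smallskip
The statistic is
\begin{equation}\label{eq:st}
 \st(F)=\ex(F)+\sum_{u\to v}\frac{\varepsilon_u+3\varepsilon_v}{2}\,f_{uv}
 +\sum_P\kappa_P.
\end{equation}
The first sum is over all edges between different blocks, exits included, and
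the second is over all pairs.

For example, a flow in $\F_4(1,1,1)$ is determined by the destination of the
unit leaving vertex $2$ and by $f_{34}$. The ten values of $4+\st(F)$ are as
follows.
\[
\begin{array}{c@{\qquad}cccc}
\toprule
\text{Destination}&f_{34}=0&f_{34}=1&f_{34}=2&f_{34}=3\\
\midrule
\infty_1&4&2&6&\\
3&4&3&2&0\\
4&5&6&8&\\
\bottomrule
\end{array}
\]
Their generating function is $(1+q^2)(1+q^2+q^3+q^4+q^6)=C_2(q)C_3(q)$. An
affine function with these ten values would make the three rows arithmetic
progressions with the same integer difference. An odd difference gives at least
four odd entries, and an even difference gives none or at least three. There
are exactly two, so no affine function has this distribution.

\begin{proof}[Proof of Theorem~\ref{thm:morris}(ii) for $c=1$]
Let $p=\lfloor n/2\rfloor$ be the number of pairs. Call a family
$\mathbf N=(N_\beta)$ of nonnegative integers, indexed by the bundles,
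admissible if outflow minus inflow equals the total supply at each block of
vertices. A table of type $\mathbf N$ is an assignment of nonnegative integers
to the edges between different blocks, with total $N_\beta$ on each bundle
$\beta$. The values on different bundles can be chosen independently.

Define standard signs $\eta_v$ to be $1$ on the smaller vertex of each pair,
$-1$ on the larger, and $0$ on singletons. For a table $T$ with values
$f_{uv}$, put
\[
 \lin(T)=\ex(T)+\sum_{u\to v}\frac{\eta_u+3\eta_v}{2}\,f_{uv},\qquad
 Z_{\mathbf N}=\sum_{T\text{ of type }\mathbf N}q^{\lin(T)}.
\]
We show that both $M_n(a,b,1;q)$ and $\sum_Fq^{\st(F)}$ equal
$\qn2^{-p}\sum_{\mathbf N}Z_{\mathbf N}$, summed over admissible $\mathbf N$.

\smallskip\noindent\emph{Extracting the coefficient.}
If $g(x,y)$ is a symmetric Laurent polynomial, homogeneous of degree $2d+1$,
then
\begin{equation}\label{eq:pair}
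 [x^dy^{d+1}]\,g(x,y)K(x/y)=\frac{g(q^{1/2},q^{-1/2})}{\qn2}.
\end{equation}
Indeed, such polynomials are spanned by
$x^{d-f}y^{d+1+f}+x^{d+1+f}y^{d-f}$ for $f\geq0$, and for these
\eqref{eq:pair} follows from~\eqref{eq:kernel}.

For a bundle $\beta$ between blocks of vertices, put
$H_\beta(z)=\prod_{u\to v}K(zx_u/x_v)$. For a bundle ending at $\infty_r$, put
$H_\beta(z)=\prod_{u\to\infty_r}(1-q^{b+1-2r}zx_u)^{-1}$. Both products run
over the edges of $\beta$. The product in~\eqref{eq:coefficient} equals
\[
 \prod_{\text{pairs }\{i,i+1\}}K(x_i/x_{i+1})\;\sum_{\mathbf N}G_{\mathbf N},
 \qquad G_{\mathbf N}=\prod_\beta[z^{N_\beta}]H_\beta(z),
\]
where $\mathbf N$ runs over all nonnegative families. The Laurent polynomial
$G_{\mathbf N}$ is symmetric in the variables of each pair. It is homogeneous
in the variables of each block of vertices, of degree outflow minus inflow.
Thus only admissible families contribute to the coefficient of $x^\mu$.

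Apply~\eqref{eq:pair} to every pair. The contribution of $\mathbf N$ is
$\qn2^{-p}G_{\mathbf N}$ evaluated at $x_v=q^{\eta_v/2}$. At this point the
numerators of the series $H_\beta$ cancel. For a bundle between two pairs, and
for a bundle from $\{1\}$ to a pair, respectively, we get
\begin{align*}
 K(qz)K(z)^2K(z/q)
 &=\prod_{\eta,\eta'=\pm1}\frac1{1-q^{(\eta+3\eta')/2}z},\\
 K(q^{1/2}z)K(q^{-1/2}z)&=\prod_{\eta'=\pm1}\frac1{1-q^{3\eta'/2}z}.
\end{align*}
A bundle ending at $\infty_r$ gives
$\prod_u(1-q^{b+1-2r+\eta_u/2}z)^{-1}$. Hence $G_{\mathbf N}$ evaluates to
$Z_{\mathbf N}$, and
\begin{equation}\label{eq:tables}
 M_n(a,b,1;q)=\qn2^{-p}\sum_{\mathbf N\text{ admissible}}Z_{\mathbf N}.
\end{equation}

\smallskip\noindent\emph{Flows as orbits of tables.}
Fix an admissible $\mathbf N$. Exchanging the two vertices of a pair preserves
the type of a table, so $(\mathbb Z/2)^p$ acts on the tables of type
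$\mathbf N$. For a pair $\{i,i+1\}$, let $d_i$ and $d_{i+1}$ be outflow minus
inflow at its two vertices in a given table. Then $d_i+d_{i+1}=2\mu_i+1$, and
the flow equations at both vertices hold exactly when $f_{i,i+1}=\mu_i-d_i$.

Exchanging $i$ and $i+1$ replaces this value by
$\mu_i-d_{i+1}=-1-f_{i,i+1}$, and exchanges in other pairs do not affect it.
Exactly one of the two values is nonnegative. Thus the action is free, and each
orbit contains exactly one table that extends to a flow. The extension is
unique.

The signs $\varepsilon_v$, the corrections and~\eqref{eq:st} make sense for any
table. The anchors depend only on $\mathbf N$. Exchanging the vertices of a
pair exchanges their signs and leaves all other signs fixed. It follows that
$\st$ is constant on orbits, and that each orbit contains exactly one table
with $\varepsilon_v=\eta_v$ for all $v$. Call this table normal. The flows with
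bundle totals $\mathbf N$ therefore have generating function
\begin{equation}\label{eq:normal}
 \sum_{T\text{ normal of type }\mathbf N}q^{\lin(T)+\sum_P\kappa_P}.
\end{equation}
We compare this sum with $Z_{\mathbf N}$, one bundle at a time.

\smallskip\noindent\emph{Anchors.}
Consider an odd bundle between two pairs. Fix $\lfloor f_{uv}/2\rfloor$ on each
of its four edges, and fix the number of odd edges, which is one or three.
There remain four choices of parities. For each choice, let $\eta$ and $\eta'$
be the sums of $\eta_u$ and of $\eta_v$ over the odd edges $u\to v$. The four
choices give each $(\eta,\eta')\in\{\pm1\}^2$ once, and contribute
$(\eta+3\eta')/2$ to $\lin$.

If the bundle is the anchor of the pair it leaves, normality at that pair means
$\eta=1$. If it is the anchor of the pair it enters, normality there means
$\eta'=1$. These conditions multiply the generating function of the bundle by
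\begin{equation}\label{eq:factors}
 \frac{q^{1/2}}{q^{1/2}+q^{-1/2}}\qquad\text{and}\qquad
 \frac{q^{3/2}}{q^{3/2}+q^{-3/2}},
\end{equation}
respectively, and imposing both multiplies it by the product. An anchor between
a pair and a singleton has two edges, exactly one of them odd. The same
argument gives the first factor for an outward pair and the second for an
inward pair. The constants $-\frac12$ and $-\frac32$ in the corrections cancel
the numerators in~\eqref{eq:factors}.

\smallskip\noindent\emph{Inward pairs.}
Let $P$ be inward. In a normal table, $\delta_P$ depends only on the values in
the first nonzero bundle leaving $P$. That bundle is even, so it is not an
anchor and normality places no condition on it. Different inward pairs use
different bundles.

Fix the amount received along this bundle by each member of its terminal
block. This determines the member $v$ in the definition of $\delta_P$, and the
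amount $N\geq1$ that it receives. If $j$ of these units come from the positive
vertex of $P$, their contribution to $\lin$ is $j$ plus a constant. Including
$\delta_P$ replaces $1+q+\cdots+q^N$ by
\[
 q^{-1}+\sum_{j=1}^{N-1}q^j+q^{N+1}=(q-1+q^{-1})(1+q+\cdots+q^N).
\]
Since
\[
 \frac{q-1+q^{-1}}{q^{3/2}+q^{-3/2}}=\frac1{q^{1/2}+q^{-1/2}}=\frac1{\qn2},
\]
every pair, inward or outward, contributes the factor $1/\qn2$. So
\eqref{eq:normal} equals $\qn2^{-p}Z_{\mathbf N}$. Summing over $\mathbf N$ and
using~\eqref{eq:tables} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:catalan}]
Take $n=m$ and $a=b=c=1$ in Theorem~\ref{thm:morris}(ii), and
use~\eqref{eq:special}.
\end{proof}

\section{Positivity for larger multiplicities}\label{sec:positivity}

Part~(ii) of Theorem~\ref{thm:morris} implies part~(iii) for $c=1,2$. From now
on let $c\geq3$. We interpret~\eqref{eq:coefficient} as an Euler
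characteristic on the flag variety $\mathrm{GL}_n(\mathbb C)/B$, where $B$ is
the group of lower triangular matrices.

We use Bott's theorem~\cite{bott} in the following form. For
$\nu\in\mathbb Z^n$, let $L_\nu$ be the homogeneous line bundle of weight
$\nu$. If two of the numbers $\nu_i-i$ coincide, then $L_\nu$ has no
cohomology. Otherwise its only cohomology lies in degree
\[
 \ell(\nu)=\#\{u<v:\nu_u-u<\nu_v-v\}.
\]
It is the irreducible representation $V_{\nu^+}$ of highest weight $\nu^+$,
where $(\nu_i^+-i)$ is the decreasing rearrangement of $(\nu_i-i)$.

Let $\mathcal T$ be the tangent bundle. It is filtered by the line bundles
$L_\alpha$, where $\alpha$ runs over the positive roots, that is, the vectors
with entries $1$ and $-1$ in positions $i<j$ and zeros elsewhere. Put
$\lambda=(\mu_n,\ldots,\mu_1)$, so that $\lambda_i-\lambda_{i+1}=c$. The next
proof uses the Koszul resolution, a method that goes back to
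Hesselink~\cite{hesselink} for one copy of $\mathcal T$. Several copies are
considered by Vilonen and Xue~\cite{vilonen-xue}.

\begin{lemma}\label{lem:vanishing}
For every finite-dimensional vector space $U$ and every $d\geq0$, the bundle
$\Sym^d(U\otimes\mathcal T)\otimes L_\lambda$ has no higher cohomology.
\end{lemma}
\begin{proof}
The bundle $\mathcal T$ is a quotient of the trivial bundle with fibre
$\mathfrak{gl}_n$. The kernel $\mathcal B$ is filtered by line bundles whose
weights are zero or negative roots. The Koszul resolution of
$\Sym^d(U\otimes\mathcal T)$ has $j$th term
\[
 \Lambda^j(U\otimes\mathcal B)\otimes\Sym^{d-j}(U\otimes\mathfrak{gl}_n).
\]
It therefore suffices to show that
$\Lambda^j(U\otimes\mathcal B)\otimes L_\lambda$ has no cohomology in degrees
above $j$. This bundle is filtered by line bundles $L_{\lambda-\beta}$, where
$\beta$ is a sum of at most $j$ positive roots. In particular,
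$\sum_u|\beta_u|\leq2j$.

A pair $u<v$ counted by $\ell(\lambda-\beta)$ satisfies
\[
 \beta_u-\beta_v>(c+1)(v-u)\geq4(v-u).
\]
Hence $\beta_u>2(v-u)$ or $-\beta_v>2(v-u)$. Charge the pair to $u$ in the
first case, and to $v$ otherwise. An index $u$ with $\beta_u>0$ is charged at
most $\beta_u/2$ times, and an index $v$ with $\beta_v<0$ at most
$-\beta_v/2$ times. So
$\ell(\lambda-\beta)\leq\frac12\sum_u|\beta_u|\leq j$, and Bott's theorem gives
the required vanishing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morris}(iii)]
Let $Y=(q^{b-1},q^{b-3},\ldots,q^{1-b})$, so that $W(x)=\sum_rh_r(Y)x^r$, where
$h_r$ is the complete symmetric polynomial. For $\nu\in\mathbb Z^n$, the
Vandermonde determinant gives
\[
 [x^\nu]\prod_iW(x_i)\prod_{i<j}(1-x_j/x_i)
 =\det\bigl(h_{\nu_i-i+j}(Y)\bigr)_{i,j=1}^n.
\]
Denote this determinant by $s_\nu(Y)$. It vanishes if two of the numbers
$\nu_i-i$ coincide, and otherwise equals $(-1)^{\ell(\nu)}s_{\nu^+}(Y)$. For
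weakly decreasing $\nu$, it is a Schur polynomial if $\nu_n\geq0$ and is zero
if $\nu_n<0$. Reversing the variables in~\eqref{eq:coefficient} gives the
finite sum
\begin{equation}\label{eq:schur}
 M_n(a,b,c;q)=\sum_\beta R_\beta(q)\,s_{\lambda+\beta}(Y),\qquad
 \sum_\beta R_\beta(q)\,x^\beta
 =\prod_{i<j}\prod_{r=0}^c\frac1{1-q^{c-2r}x_i/x_j}.
\end{equation}

Take $U=\Sym^c\mathbb C^2$, and evaluate characters of
$\mathrm{SL}_2(\mathbb C)$ at $\operatorname{diag}(q,q^{-1})$. Then
$R_\beta(q)$ is the character of the multiplicity space of $L_\beta$ in the
filtration of $\bigoplus_d\Sym^d(U\otimes\mathcal T)$. The determinants
$s_\nu(Y)$ obey the same rule as the Euler characteristics in Bott's theorem.
Thus~\eqref{eq:schur} is obtained from the Euler characteristics of the bundles
$\Sym^d(U\otimes\mathcal T)\otimes L_\lambda$ by replacing each $V_\nu$ with
$s_\nu(Y)$ and summing over $d$.

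By Lemma~\ref{lem:vanishing}, each of these Euler characteristics is an actual
representation of $\mathrm{SL}_2(\mathbb C)\times\mathrm{GL}_n(\mathbb C)$.
For a partition $\nu$, the value $s_\nu(Y)$ is the character of a Schur functor
applied to $\Sym^{b-1}\mathbb C^2$. Hence $M_n(a,b,c;q)$ is a sum of products
of characters of $\mathrm{SL}_2(\mathbb C)$, and so is itself a character. The
assertions about its coefficients follow, since the irreducible characters are
$q^r+q^{r-2}+\cdots+q^{-r}$.
\end{proof}

\end{document}
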